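\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{rrule}{Reduction Rule}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Match}{\textsc{Matching}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rank}{rank}

\title{Linear-Time Kernels for Maximum Matching:\\ Treewidth and Contiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximum matchings in general graphs can now be computed in almost-linear time.
We study when data reduction brings the running time down to $O(n+m)$.
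Our main result is a deterministic algorithm that runs in $O(n+m)+2^{k^{O(1)}}$ time on graphs of treewidth~$k$.
It needs neither $k$ nor a tree decomposition, and its linear term does not depend on~$k$.
We also give randomized algorithms whose additive term is almost linear in the total contiguity of the graph, and almost quadratic in its vertex deletion distance to chain graphs.
The resulting linear-time kernels answer questions of Mertzios, Nichterlein, and Niedermeier.
\end{abstract}

\section{Introduction}

Edmonds~\cite{Edm65} used maximum matching to make the case for polynomial time as the measure of efficiency.
The same problem has since become a test case for the gap between polynomial and linear time.
For decades the best bound on sparse graphs with $n$ vertices and $m$ edges was $O(m\sqrt n)$~\cite{MV80}.
A recent preprint of OpenAI~\cite{OAI26} achieves $(n+m)^{1+o(1)}$ time with a randomized algorithm, and Li, Li, and Zhang~\cite{LLZ26} independently achieve $n^{2+o(1)}$ time.
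No linear-time algorithm is known.

Another line of research exploits the structure of the input.
Fomin et al.~\cite{FLPSW18} find a maximum matching in randomized $k^{O(1)}n\log^2 n$ time on graphs of treewidth~$k$.
Iwata, Ogasawara, and Ohsaka~\cite{IOO18} need $O(\ell m)$ time given an elimination forest of depth~$\ell$, which leads to deterministic $k^{O(1)}n\log n$ time.
There are related results for modular-width~\cite{CDP19,KN18}.
In each of these bounds, a function of the parameter is multiplied by $n$ or~$m$.

Mertzios, Nichterlein, and Niedermeier~\cite{MNN} proposed linear-time kernelization as a way to make this dependence additive.
Running times of the form $O(n+m)+f(k)$ are studied more generally by Giannopoulou et al.~\cite{GMN17} and Bumpus et al.~\cite{BDE26}.
Such a bound is linear even for parameter values that grow with the input.
The underlying decision problem is the following.

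\begin{center}
\begin{tabular}{ll}
\multicolumn{2}{l}{\Match}\\
\textbf{Input:} & An undirected graph $G$ and an integer $s\ge 0$.\\
\textbf{Question:} & Does $G$ have $s$ pairwise disjoint edges?
\end{tabular}
\end{center}

Mertzios et al.\ gave a linear-time kernel of linear size for the feedback edge number, and a kernel of size $2^{O(k)}$, computable in $O(kn)$ time, for the feedback vertex number.
For bipartite graphs at vertex deletion distance $k$ from a chain graph they gave a linear-time kernel with $O(k^3)$ vertices, and hence an $O(n+m+k^{7.5})$-time algorithm.
They asked whether linear-time kernels exist for the feedback vertex number, for treedepth, and for the distance to chain graphs in general graphs.

\paragraph{Our contributions.}
We answer these three questions positively, the last one with a randomized kernel.
Table~\ref{tab:results} lists the results.

\begin{table}[t]
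\centering
\caption{Our results. Each kernel is computed in $O(n+m)$ time, and $\varepsilon>0$ is any constant.}
\label{tab:results}
\smallskip
\begin{tabular}{llll}
\toprule
Parameter $k$ & kernel size & time for a maximum matching & \\
\midrule
\multicolumn{4}{l}{\textbf{Deterministic}}\\
Treewidth & $2^{k^{O(1)}}$ & $O(n+m)+2^{k^{O(1)}}$ & (Theorem~\ref{thm:tw})\\
\midrule
\multicolumn{4}{l}{\textbf{Randomized (always correct)}}\\
Total contiguity & $O(k\log^4k)$ & $O(n+m)+k^{1+o(1)}$ & (Theorem~\ref{thm:cont})\\
Distance to chain graphs & $O(k^{2+\varepsilon})$ & $O(n+m+k^{2+\varepsilon})$ & (Theorem~\ref{thm:chain})\\
\bottomrule
\end{tabular}
\end{table}

Our main result concerns treewidth (Section~\ref{sec:tw}), which is less than the treedepth and at most one more than the feedback vertex number.
We show that maximum matchings can be found in linear time on all graphs of treewidth at most $(\log n)^c$, for an absolute constant $c>0$.
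The obstacle is that one cannot afford to write down a tree decomposition, let alone process its bags.
We decompose a much smaller minor instead, and split vertices so that this decomposition describes the whole graph.
Dynamic programming then costs one table lookup per vertex and edge.
The tables are small by a rank argument for the Tutte matrix.

Our second result concerns dense graphs (Section~\ref{sec:dense}).
If some vertex ordering breaks the neighborhoods into $k$ intervals in total, then we reduce the graph to size $O(k\log^4k)$ without knowing that ordering.
Combined with~\cite{OAI26}, this gives expected linear time whenever $k\le m^{1-\varepsilon}$.
Examples are the graphs of bounded twin-width with at least $n^{1+\varepsilon}$ edges.
The result for chain graphs is an application.

We stress the limits of these results.
They concern unweighted matching on the word RAM and do not give linear time for all graphs.
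The treewidth kernel is exponential, with a large degree in the exponent.
For the feedback vertex number it is faster but larger than the kernel of~\cite{MNN}.

\section{Preliminaries and basic observations}

\paragraph{Notation and known results.}
Graphs are simple and are given by adjacency lists.
We use a word RAM with $\Theta(\log n)$-bit words, on which randomized algorithms can draw a random word in constant time.
Every lookup table is built by the algorithm within the stated time.
We write $\nu(G)$ for the size of a maximum matching and $\tw(G)$ for the treewidth.
For a vertex set $C$, let $N(C)$ be its set of neighbors outside $C$, and let $N[C]=C\cup N(C)$.

Tree decompositions are rooted.
The \emph{top node} of a vertex is the highest node whose bag contains it.
Treewidth does not increase under taking minors.
A graph of treewidth at most $\kappa$ has an orientation with all outdegrees at most~$\kappa$, and so has at most $\kappa$ edges per vertex.
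We use the following results.
\begin{itemize}
\item[(F1)] One can test in $O(n+m)$ time whether a given matching is maximum~\cite{GT85}.
\item[(F2)] Given $\kappa$ and an $N$-vertex graph of treewidth at most $\kappa$, one can compute a tree decomposition of width $O(\kappa^2)$ in $O(\kappa^7N\log N)$ time~\cite{FLPSW18}.
We may assume that it has $O(N)$ nodes.
\item[(F3)] The Tutte matrix of $G$ has rank $2\nu(G)$~\cite{Lov79}.
This is the skew-symmetric matrix with a separate indeterminate for each edge and zeros elsewhere.
\item[(F4)] A sequence of $M$ real polynomials of degree at most $d$ in $N$ variables has at most $\binom{Md+N}{N}$ zero-patterns~\cite{RBG01}.
A zero-pattern records which of the polynomials vanish at a point.
\item[(F5)] A maximum matching can be found in $(n+m)^{1+o(1)}$ time with probability at least $2/3$~\cite{OAI26}.
By (F1) and repetition, one can always be found within this expected time.
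\end{itemize}
Section~\ref{sec:tw} does not use (F5).

To \emph{split} a vertex $v$, add a path $v,v',v''$ with two new vertices, and move some original edges from $v$ to~$v''$.
We call $v''$ a \emph{copy} of $v$, call $v'$ a \emph{middle vertex}, and call the two new edges \emph{links}.
This reverses the degree-two rule of Karp and Sipser~\cite{KS81}.

\begin{observation}\label{obs:split}
Let $G^*$ arise from $G$ by $j$ splits of vertices of $G$.
Then $\nu(G^*)=\nu(G)+j$, and a maximum matching of $G^*$ yields one of $G$ in time linear in the size of~$G^*$.
\end{observation}

\begin{proof}
Let $v$ have $j_v$ copies.
A matching of $G$, viewed in $G^*$, covers at most one among $v$ and its copies.
It can therefore be extended by $j_v$ links for every $v$.
Thus $\nu(G^*)\ge\nu(G)+j$.

Conversely, let $M^*$ be a matching of $G^*$ whose original edges cover $q_v$ vertices among $v$ and its copies.
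Put $e_v=\max\{q_v-1,0\}$.
Then $M^*$ contains at most $\min\{j_v,\,j_v+1-q_v\}=j_v-e_v$ links of~$v$.
Delete all links and, for each $v$, all but at most one of those $q_v$ edges.
What remains is a matching of $G$ with at least $|M^*|-j$ edges.
\end{proof}

\paragraph{Kernelization.}
A \emph{linear-time kernel of size $f(k)$} maps an instance, in $O(n+m)$ time, to an equivalent instance with at most $f(k)$ vertices and edges.
Here $k$ is the value of the parameter on the input graph, and it is not given to the algorithm.
A \emph{randomized} kernel must always return an equivalent instance, and must meet the size bound with probability at least~$1/2$.
The following is a standard argument.

\begin{observation}\label{obs:kernel}
If \Match{} can be solved in (expected) time $O(n+m+f(k))$, then it has a (randomized) linear-time kernel of size $O(f(k)+1)$.
\end{observation}

\begin{proof}
Let the bound be $C(n+m+f(k))$ and run the algorithm for $4C(n+m)$ steps.
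If it stops, return a constant-size instance with the same answer.
Otherwise return the input.
If $n+m\ge f(k)$, then the algorithm does stop, in the randomized case with probability at least $1/2$ by Markov's inequality.
\end{proof}

\section{Kernelization for Matching on Graphs of Small Treewidth}\label{sec:tw}

We first solve the problem when the graph comes with a suitable expression (Section~\ref{sec:expr}).
We then show how to find such an expression in linear time (Section~\ref{sec:twmain}).

\subsection{Warm-up: Graphs given by an expression}\label{sec:expr}

A \emph{$t$-graph} is a graph in which $t$ distinct vertices carry the labels $[t]=\{1,\dots,t\}$.
A \emph{$t$-expression} is a term built from the following operations.
\begin{itemize}
\item $\mathrm{leaf}$ is the $t$-graph consisting of $t$ isolated vertices.
\item $\mathrm{edge}_{i,j}$, for $i\ne j$, adds the edge between the vertices labeled $i$ and $j$.
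\item $\mathrm{forget}_i$ moves label $i$ to a new isolated vertex.
\item $\mathrm{join}$ takes the disjoint union of two $t$-graphs and identifies equally labeled vertices.
\end{itemize}
Evaluating such terms by a finite automaton is classical~\cite{Cou90}.
We need a bound on the size of the automaton.

For a $t$-graph $F$ and $S\subseteq[t]$, let $\nu_F(S)$ be the matching number of $F$ after deleting the vertices with labels in~$S$.
The \emph{profile} of $F$ is the function $S\mapsto\nu_F(\emptyset)-\nu_F(S)$.
It has $2^t$ entries from $\{0,\dots,t\}$, so the obvious bound on the number of profiles is doubly exponential.
The next lemma improves this by compressing the Tutte matrix, an idea used by Wahlstr\"om~\cite{Wah13} and in the matching sketch of Assadi et al.~\cite{AKLT15}.

\begin{lemma}\label{lem:profiles}
There are $2^{O(t^3)}$ distinct profiles of $t$-graphs.
\end{lemma}

\begin{proof}
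Let $F$ be a $t$-graph with vertex set $V$, and identify labeled vertices with their labels.
Substitute algebraically independent reals into its Tutte matrix to get a matrix~$Z$.
Writing $Z[U]$ for the principal submatrix on $U$, we have $\rank Z[V\setminus S]=2\nu_F(S)$ by (F3).

Let $I$ be an inclusion-maximal, possibly empty, set of unlabeled vertices such that $Z[I]$ is nonsingular.
Let $J$ be the set of the other unlabeled vertices.
The Schur complement $K$ of $Z[I]$ in $Z$ is skew-symmetric and is indexed by $[t]\cup J$.
Moreover, $K[J]=0$, since a nonzero entry would let us add two vertices to~$I$.
Hence
\[
K=\begin{pmatrix}K_1&K_2\\-K_2^{\mathsf T}&0\end{pmatrix}
\qquad\text{and}\qquad
2\nu_F(S)=|I|+\rank K[([t]\setminus S)\cup J].
\]
The matrix $K_2$ has $t$ rows.
Invertible column operations within $J$, together with the same row operations, therefore make all but at most $t$ of its columns zero.
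They preserve all the ranks above.
After removing or adding zero rows and columns, we obtain a real $2t\times2t$ matrix $K'$ with
\[
2\nu_F(S)=|I|+\rank K'[[2t]\setminus S]\qquad\text{for all }S\subseteq[t].
\]
So the profile of $F$ is determined by which minors of $K'$ vanish.
The minors are at most $2^{4t}$ polynomials of degree at most $2t$ in $4t^2$ variables.
By (F4), they have $2^{O(t^3)}$ zero-patterns.
\end{proof}

\begin{proposition}\label{prop:expr}
There is a constant $C_0$ with the following property.
If $2^{C_0t^3}\le n$, then a maximum matching of the graph described by a $t$-expression of length $\ell\le n^{O(1)}$ can be computed in $O(n+\ell)$ time.
\end{proposition}

\begin{proof}
For every $S\subseteq[t]$ we have
\begin{align*}
\nu_{\mathrm{edge}_{i,j}(F)}(S)&=
 \begin{cases}
 \max\{\nu_F(S),\,1+\nu_F(S\cup\{i,j\})\}&\text{if }i,j\notin S,\\
 \nu_F(S)&\text{otherwise,}
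 \end{cases}\\
\nu_{\mathrm{forget}_i(F)}(S)&=\nu_F(S\setminus\{i\}),\\
\nu_{\mathrm{join}(F_1,F_2)}(S)&=\max\{\nu_{F_1}(S_1)+\nu_{F_2}(S_2)\mid S_1\cap S_2=S,\ S_1\cup S_2=[t]\}.
\end{align*}
The last equation holds because each labeled vertex outside $S$ can be used by only one of the two sides.
Adding a constant to an argument adds that constant to the result.
Thus the profiles of the arguments determine the profile of the result and, for each $S$, a maximizing choice.

Start with the profile of $\mathrm{leaf}$ and close under the operations.
Number the profiles found, and tabulate all transitions and maximizing choices.
By Lemma~\ref{lem:profiles} this takes $2^{O(t^3)}$ time and space, which is $O(n)$ for a suitable~$C_0$.
A profile number and a subset of $[t]$ each fit into a word.

A bottom-up pass finds the profile of every subexpression with one lookup each.
A top-down pass starts with $S=\emptyset$ and hands down the sets given by the maximizing choices.
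It outputs the edge of an operation $\mathrm{edge}_{i,j}$ whenever the second term of the maximum is chosen.
By induction, the edges output within a subexpression $F$ that receives $S$ form a matching of size $\nu_F(S)$ avoiding~$S$.
\end{proof}

\subsection{Parameter treewidth}\label{sec:twmain}

Let $\kappa$ be an integer with $2\le\kappa\le n$, and assume for now that $\tw(G)\le\kappa$.
We build an expression in three steps.
\begin{enumerate}
\item Compute a minor $Q$ of $G$ that is smaller by a large power of $\kappa$.
\item Compute a tree decomposition of $Q$ of width $\kappa^{O(1)}$.
\item Split vertices of $G$, and read off a $\kappa^{O(1)}$-expression for the resulting graph.
\end{enumerate}
Steps 1 and 3 spend constant time per vertex and edge of $G$, independently of $\kappa$.
The shrinking in Step~1 pays for the dependence on $\kappa$ in Step~2.

\subsubsection{Step 1}

Contracting small connected sets does not shrink a graph that consists mostly of stars.
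As in Bodlaender's algorithm~\cite{Bod96}, we combine contraction with setting aside pieces whose neighborhoods are under control.

\begin{definition}
An \emph{$r$-skeleton} of $G$ is a partition of $V(G)$ into connected \emph{parts} with at most $r$ vertices, each declared \emph{core} or \emph{loose}.
No two loose parts are adjacent.
Every loose part has an \emph{owner}, which is a core part and is adjacent to it unless it has no neighbors at all.

For a core part $A$, let $\Gamma(A)$ consist of $A$ and all core parts adjacent to a loose part owned by~$A$.
The \emph{quotient} $Q$ has the core parts as vertices.
Distinct parts $A$ and $B$ are adjacent in $Q$ if they are adjacent in $G$, or $B\in\Gamma(A)$, or $A\in\Gamma(B)$.
\end{definition}

The quotient is a minor of $G$: delete the loose parts without neighbors, and contract each core part together with the remaining loose parts that it owns.

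\begin{lemma}\label{lem:skeleton}
Given $r\le n$, one can compute in $O(n+m)$ time an $r$-skeleton with at most $4n/r$ core parts such that $|\Gamma(A)|\le\kappa^3r^2$ for every core part~$A$.
\end{lemma}

\begin{proof}
Repeatedly start a breadth-first search in the graph of unassigned vertices.
If it reaches $r$ vertices, stop and make them a \emph{full} part.
If it ends earlier, its vertices form a \emph{short} part.
There are at most $n/r$ full parts, and we declare them core.
A short part has no unassigned neighbor when it is created, so no two short parts are adjacent.

For a short part $L$, let $S(L)$ be the set of full parts adjacent to it.
For a full part $A$, let $d(A)$ be the number of short parts adjacent to it.
Then
\begin{equation}\label{eq:inc}
\sum_A d(A)=\sum_L|S(L)|\le m\le\kappa n.
\end{equation}
At most $n/r$ short parts have $|S(L)|>\kappa r$, and we declare them core.
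Call $L$ \emph{narrow} if $1\le|S(L)|\le\kappa r$.
For a narrow part $L$, let $o(L)$ be the member of $S(L)$ with the smallest value of $d$, breaking ties by a fixed order.
For distinct full parts $A,B$, let $c(A,B)$ be the number of narrow parts $L$ with $o(L)=A$ and $B\in S(L)$.
Call $B$ \emph{frequent for $A$} if
\[
c(A,B)>\frac{d(A)}{\kappa^2r}.
\]
Since $\sum_Bc(A,B)\le\kappa r\,d(A)$, fewer than $\kappa^3r^2$ parts are frequent for~$A$.

A narrow part $L$ becomes loose, with owner $o(L)$, if all other members of $S(L)$ are frequent for~$o(L)$.
Otherwise it becomes core.
A short part without neighbors becomes loose and gets an arbitrary core part as its owner.
If no core part exists, we first declare one part core; then it is the only one, and $1\le4n/r$.
The bound on $|\Gamma(A)|$ follows.

It remains to count the narrow core parts.
Let $H$ be the graph on the full parts with an edge $\{A,B\}$ whenever $c(A,B)>0$.
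It is a minor of $G$, as one sees by contracting every narrow part $L$ into~$o(L)$.
If $c(A,B)>0$, then $d(A)\le d(B)$ and $c(B,A)=0$.
Every narrow core part is counted by some $c(A,B)$ with $B$ not frequent for~$A$.
Hence their number is at most
\[
\frac1{\kappa^2r}\sum_{\{A,B\}\in E(H)}\min\{d(A),d(B)\}
\le\frac{\kappa}{\kappa^2r}\sum_Ad(A)\le\frac nr .
\]
For the first inequality, orient $H$ with outdegrees at most $\kappa$ and charge each edge to its tail, as Chiba and Nishizeki~\cite{CN85} do.
The second is~\eqref{eq:inc}.
This proves the bound on the number of core parts.

The searches scan each adjacency list at most once.
The sets $S(L)$ are found with a marking array.
To get the nonzero values $c(A,B)$, group the narrow parts by $o(L)$ and reuse one array of counters.
Parallel edges of $Q$ are removed by bucket sort.
By~\eqref{eq:inc}, all of this takes $O(n+m)$ time.
\end{proof}

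\subsubsection{Step 2}

We cannot apply (F2) to the quotient directly.
Paying for its logarithmic factor would require $r\ge\log n$, and then there would be too many labels for Proposition~\ref{prop:expr}.
We first reduce this factor by a second use of Lemma~\ref{lem:skeleton}.

\begin{lemma}\label{lem:decomp}
Given $\kappa$ and a graph $H$ with $N\ge4$ vertices and $\tw(H)\le\kappa$, one can compute a tree decomposition of width $O(\kappa^6)$ with $O(N)$ nodes in $\kappa^{O(1)}N\log\log N$ time.
\end{lemma}

\begin{proof}
Let $\lambda=\lceil\log_2N\rceil$.
Let $w=O(\kappa^2)$, with $w\ge\kappa$, bound the bag size in (F2).
Put $b=w\kappa^3\lambda^3$ and $h=\lambda b$.

\emph{Making the components small.}
We first find a set $X$ with $|X|\le N/\lambda$ such that every component of $H-X$ has at most $h$ vertices.
Compute a $\lambda$-skeleton of $H$ by Lemma~\ref{lem:skeleton} and apply (F2) to its quotient.
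This takes $\kappa^{O(1)}N$ time and gives a decomposition with tree $T$ and bags~$\beta(z)$.

Let $\beta^+(z)$ be the union of all parts in $\bigcup_{A\in\beta(z)}\Gamma(A)$.
It has at most $b$ vertices.
For each loose part $L$, attach a leaf with bag $N[L]$ to the top node of its owner.
The result is a tree decomposition of~$H$.
Indeed, all edges are covered, and if $B\in\Gamma(A)$, then the subtrees of $T$ that contain $A$ and $B$ intersect.
We do not construct this decomposition explicitly.

Assign the vertices of each core part, and of the loose parts that it owns, to its top node.
Traverse $T$ bottom-up.
Whenever the remaining subtree of a node holds more than $h$ assigned vertices, mark the node and cut off that subtree.
At most $N/h$ nodes are marked.
Let $X$ be the union of their sets $\beta^+(z)$, so $|X|\le N/\lambda$.
A component of $H-X$ either lies in one loose part whose leaf is attached to a marked node, or has all its vertices assigned to one component of $T$ minus the marked nodes.
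In both cases it has at most $h$ vertices.

\emph{Making the neighborhoods small.}
Call a component $C$ of $H-X$ \emph{wide} if $|N(C)|\ge2\kappa$.
Suppose that there are $g$ wide components, and let $e$ be the sum of their values $|N(C)|$.
Contracting them gives a minor with $|X|+g$ vertices and at least $e$ edges.
Thus $e\le\kappa(|X|+g)\le\kappa|X|+e/2$, that is, $e\le2\kappa N/\lambda$.

For each wide $C$, apply (F2) to $H[N[C]]$.
The graphs with $|N(C)|\le h$ have at most $2h$ vertices each and at most $N+e$ in total.
The others have at most $2e$ vertices in total.
As $\log h=O(\log\kappa+\log\log N)$, these calls take $\kappa^{O(1)}N\log\log N$ time.

In the decomposition of $H[N[C]]$, take the top nodes of the vertices of $N(C)$ and close this set under lowest common ancestors.
The closure has at most $2|N(C)|$ nodes, and each component of the remaining tree is adjacent to at most two of them (see~\cite{FLMS12}).
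Add the bags of these nodes to $X$, for all wide $C$, and call the result~$Y$.
Then $|Y|\le|X|+2we=\kappa^{O(1)}N/\lambda$.
Every component of $H-Y$ has at most $h$ vertices and at most $2w$ neighbors.

\emph{Assembling the decomposition.}
Let $H_Y$ arise from $H[Y]$ by turning $N(C)$ into a clique for every component $C$ of $H-Y$.
We claim that $\tw(H_Y)<2w(\kappa+1)$.
To see this, contract each $C$ to one vertex and take a tree decomposition of width at most $\kappa$ of this minor.
Replacing each contracted vertex by its neighbors in all bags gives a tree decomposition of~$H_Y$, which proves the claim.

By (F2), we can thus decompose $H_Y$ with width $O(\kappa^6)$ in $\kappa^{O(1)}N$ time.
For each component $C$ of $H-Y$, apply (F2) to $H[C]$ and add $N(C)$ to all bags.
Attach the result to a bag of $H_Y$ that contains the clique $N(C)$.
The deepest top node of a vertex of $N(C)$ has such a bag, and if $N(C)$ is empty any node will do.
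Since $|C|\le h$, these last calls also take $\kappa^{O(1)}N\log\log N$ time.
\end{proof}

\subsubsection{Step 3}

A loose part may be adjacent to core parts other than its owner.
We give the owner private copies of these neighbors.
Afterwards, all labels can be derived from a coloring of~$Q$.

\begin{lemma}\label{lem:build}
Suppose that we are given an $r$-skeleton as in Lemma~\ref{lem:skeleton}, and a tree decomposition of its quotient with $O(n)$ nodes.
Suppose that we also know the top node of each core part, and a coloring $\chi\colon V(Q)\to[w']$ that is injective on every bag.
Let $t=2(w'+1)\kappa^3r^3$.
Then one can compute, in $O(n+m)$ time, a graph $G^*$ obtained by splitting vertices of $G$, and a $t$-expression of length $O(n+m)$ that describes $G^*$ up to isolated vertices.
\end{lemma}

\begin{proof}
Consider a core part $A$ and a vertex $v\notin A$ adjacent to a loose part owned by~$A$.
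Split $v$, and move to the new copy all edges between $v$ and loose parts owned by~$A$.
Doing this for all such pairs $(A,v)$ takes at most $m$ splits and gives~$G^*$.

Let the \emph{group} $A^*$ consist of $A$ and the copies and middle vertices created for~$A$.
Then $|A^*|\le2r|\Gamma(A)|\le2\kappa^3r^3$.
In $G^*$, all neighbors of a loose part lie in the group of its owner.
Moreover, two groups are adjacent only if their core parts are adjacent in~$Q$.
Give the $i$th vertex of $A^*$ the label $(\chi(A),i)$, and the $i$th vertex of a loose part the label $(0,i)$.
We identify these labels with elements of~$[t]$.

Process the nodes $z$ of the decomposition in postorder.
Join the expressions of the children of $z$, or start from $\mathrm{leaf}$ if there are none.
Then do the following for each core part $A$ with top node~$z$.
\begin{enumerate}
\item For each loose part owned by $A$, add all edges incident with it, and then forget the labels of its vertices.
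\item Add all edges incident with $A^*$ that have not been added yet, and then forget the labels of the vertices of~$A^*$.
\end{enumerate}
Call a core part \emph{live} at $z$ if it lies in the bag of $z$ and has not been processed.
We maintain the following invariant.
Up to isolated vertices, the current expression describes the subgraph of $G^*$ formed by the edges added in the subtree of~$z$.
The vertices of live groups carry their labels, and all other labels are on isolated vertices, except those of a loose part currently being handled.

The joins preserve the invariant.
Indeed, a part that is still live after a child has been processed lies in the bag of $z$, and $\chi$ is injective on that bag.
Next, let an edge between $A^*$ and $B^*$ be added when $A$ is processed.
Then $B$ has not been processed, as otherwise the edge would have been added earlier.
The parts $A$ and $B$ share a bag in the subtree of $z$, and the top node of $B$ is not strictly below~$z$.
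Hence $B$ is live, and both endpoints carry their labels.
Finally, a vertex is forgotten only after all its edges have been added.

At the root, the expression describes $G^*$ up to isolated vertices.
It has one operation for each vertex and edge of $G^*$ and $O(n)$ further operations, and it is written in time linear in its length.
\end{proof}

It remains to choose the parameters.

\begin{proposition}\label{prop:main}
There are a constant $c>0$ and a deterministic $O(n+m)$-time algorithm that either outputs a maximum matching of $G$ or correctly reports that $\tw(G)>(\log_2n)^c$.
\end{proposition}

\begin{proof}
Put $\kappa=\lfloor(\log_2n)^c\rfloor$, where $c$ is fixed below.
Graphs of constant size are solved directly, so we may assume that $n$ is large.
In particular, $\kappa\ge2$ and $\kappa\ge\log_2\log_2n$.

Suppose first that $\tw(G)\le\kappa$.
On a minor with $N$ vertices, Lemma~\ref{lem:decomp} then takes $O(\kappa^aN)$ time for an absolute integer constant~$a$ (for $N<4$, use a single bag).
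We choose $a$ so that this bound also covers finding the top nodes and a coloring $\chi$ with $w'=O(\kappa^6)$ colors.
The coloring is obtained greedily from the root downwards.

Apply Lemma~\ref{lem:skeleton} with $r=\kappa^a$, which is at most $n$ for large~$n$.
The quotient has at most $4n/r$ vertices, so we decompose and color it in $O(n)$ time.
Lemma~\ref{lem:build} gives a $t$-expression for $G^*$ with $t=O(\kappa^{3a+9})$.
Fix $c=1/(4(3a+9))$.
Then $t^3=O((\log n)^{3/4})$, so $2^{C_0t^3}\le n$ for large~$n$.
Proposition~\ref{prop:expr} and Observation~\ref{obs:split} give a maximum matching of~$G$.
The total time is at most $C_1(n+m)$ for an absolute constant~$C_1$.

On an arbitrary graph, run this procedure for at most $C_1(n+m)$ steps and check its output by~(F1).
If it has not produced a maximum matching, then $\tw(G)\ge\kappa+1>(\log_2n)^c$.
\end{proof}

\begin{theorem}\label{thm:tw}
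A maximum matching in a graph of treewidth $k$ can be computed deterministically in $O(n+m)+2^{k^{O(1)}}$ time.
Hence \Match{} has a linear-time kernel of size $2^{k^{O(1)}}$ when $k$ is the treewidth, the treedepth, or the feedback vertex number.
\end{theorem}

\begin{proof}
If Proposition~\ref{prop:main} does not return a matching, then $n<2^{k^{1/c}}$.
Any polynomial-time matching algorithm then takes $2^{k^{O(1)}}$ time.
The kernels follow from Observation~\ref{obs:kernel}.
\end{proof}

The same case distinction removes the logarithmic factor from the bounds of~\cite{FLPSW18,IOO18}.

\begin{corollary}
A maximum matching in a graph of treewidth $k\ge1$ can be computed deterministically in $O(k^{O(1)}n)$ time.
\end{corollary}

\begin{proof}
We have $m\le kn$.
If Proposition~\ref{prop:main} does not return a matching, then $\log_2n<k^{1/c}$, and we use the $k^{O(1)}n\log n$-time algorithm obtained from~\cite{FLPSW18,IOO18}.
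\end{proof}

\section{Kernelization for Matching on Compressible Graphs}\label{sec:dense}

We now turn to graphs that may be dense but have a short description.
Section~\ref{sec:cont} gives a general kernel, and Section~\ref{sec:chain} applies it to graphs that are close to chain graphs.

\subsection{Parameter total contiguity}\label{sec:cont}

\paragraph{Definition and computation of the parameter.}
We delete isolated vertices first and assume that an edge remains.

\begin{definition}
For an ordering $\sigma$ of $V(G)$, let $\cont(G,\sigma)$ be the sum, over all vertices $v$, of the number of maximal intervals of $\sigma$ contained in $N(v)$.
The \emph{total contiguity} is $\cont(G)=\min_\sigma\cont(G,\sigma)$.
\end{definition}

We have $n\le\cont(G)\le2m$.
Orderings with few intervals go back to Welzl~\cite{Wel88}.
We find one by sampling coordinates, as in locality-sensitive hashing for Hamming distance~\cite{IM98}.

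\begin{lemma}\label{lem:order}
In $O(n+m)$ time one can compute a random ordering $\sigma$ such that the expected value of $\cont(G,\sigma)$ is $O(\cont(G)\log^2n)$.
\end{lemma}

\begin{proof}
Put $\Delta(u,v)=|N(u)\bigtriangleup N(v)|$.
For an ordering $\sigma=(v_1,\dots,v_n)$, let $\len(\sigma)=\sum_{i<n}\Delta(v_i,v_{i+1})$.
This counts the pairs $(x,i)$ for which exactly one of $v_i,v_{i+1}$ lies in $N(x)$.
Therefore
\begin{equation}\label{eq:len}
\len(\sigma)\le2\cont(G,\sigma)\le\len(\sigma)+2n .
\end{equation}
Let $J=\lceil\log_2n\rceil$ and $X_0=V(G)$.
For $j=1,\dots,J$, obtain $X_j$ by keeping each vertex of $X_{j-1}$ independently with probability~$1/2$.
Let $\mathcal P_j$ partition the vertices $v$ according to $N(v)\cap X_j$, and let $\mathcal P_{J+1}=\{V(G)\}$.
Choose $\sigma$ so that every class of every $\mathcal P_j$ is an interval.

To compute $\sigma$, determine the last set $X_j$ containing each vertex from $J$ random bits and a table.
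Process the vertices $x$ in decreasing order of this index, and split each current class into its intersection with $N(x)$ and the rest.
Standard partition refinement does this in $O(\deg x)$ time for each~$x$.

Two vertices with $\Delta(u,v)>5\cdot2^j\ln n$ share a class of $\mathcal P_j$ with probability at most $n^{-5}$, and for $j=J+1$ there is no such pair.
So, except with probability at most $n^{-2}$, no class contains such a pair.
At most $|\mathcal P_j|-1$ consecutive pairs of $\sigma$ are separated by $\mathcal P_j$ but not by $\mathcal P_{j+1}$.
Pairs not separated by $\mathcal P_0$ have $\Delta=0$.
Outside the exceptional event, we thus have
\[
\len(\sigma)\le\sum_{j=0}^J(|\mathcal P_j|-1)\cdot5\cdot2^{j+1}\ln n .
\]
Let $\sigma^*$ be an optimal ordering.
At least $|\mathcal P_j|-1$ of its consecutive pairs are separated by $\mathcal P_j$, and a pair $u,v$ is separated with probability at most $2^{-j}\Delta(u,v)$.
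Hence $|\mathcal P_j|-1$ has expectation at most $2^{-j}\len(\sigma^*)$.
Since always $\len(\sigma)\le n^2$, the expectation of $\len(\sigma)$ is at most $1+O(\len(\sigma^*)\log^2n)$.
The lemma follows from~\eqref{eq:len} and $n\le\cont(G)$.
\end{proof}

\paragraph{Kernelization.}
We cover the edges by bicliques and replace each biclique by a switching network.
Biclique compression for matching is due to Feder and Motwani~\cite{FM95} and was extended to general graphs by Goldberg and Karzanov~\cite{GK04}.
Switching networks replace bicliques in the reductions of~\cite{OAI26} as well.

Fix an ordering $\sigma$.
Every maximal interval of $N(u)$ is a union of $O(\log n)$ dyadic blocks of positions.
For a dyadic block $I$, let $U_I$ be the set of vertices $u$ that use it.
The sets $U_I$ and $I$ are disjoint and completely joined, and these bicliques cover all edges.
Moreover, $\sum_I(|U_I|+|I|)=O(\cont(G,\sigma)\log n)$.

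For a power of two $p$, the Bene\v{s} network is an acyclic digraph of size $O(p\log 2p)$ with $p$ inputs and $p$ outputs.
It can be built in time linear in its size, and it realizes every bijection from inputs to outputs by vertex-disjoint paths~\cite{Ben64,Lei92}.

\begin{rrule}\label{rule:network}
Delete all edges of $G$.
For each block $I$ with $U_I\neq\emptyset$, take the smallest Bene\v{s} network with at least $\max\{|U_I|,|I|\}$ inputs.
Replace each of its nodes $z$ by an edge $\{z^-,z^+\}$, and each arc $(y,z)$ by an edge $\{y^+,z^-\}$.
Join each vertex of $U_I$ to $z^-$ for its own input~$z$.
Join each vertex of $I$ to $z^+$ for its own output~$z$.
Increase $s$ by the total number $q$ of network nodes.
\end{rrule}

\begin{lemma}\label{lem:network}
The graph $G'$ produced by Reduction Rule~\ref{rule:network} has size $O(\cont(G,\sigma)\log^2n)$ and satisfies $\nu(G')=\nu(G)+q$.
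A maximum matching of $G'$ yields one of $G$ in time linear in the size of~$G'$.
\end{lemma}

\begin{proof}
The size bound follows from the bound on the bicliques.
Let $M_0$ consist of the $q$ edges $\{z^-,z^+\}$.
It leaves exactly the original vertices uncovered.

Given a matching $M$ of $G$, assign each of its edges to a biclique containing it.
In each network, connect the assigned pairs by disjoint paths.
This gives $|M|$ disjoint augmenting paths for $M_0$, so $\nu(G')\ge\nu(G)+q$.

Conversely, let $M'$ be a matching of $G'$.
Then $M'\bigtriangleup M_0$ contains at least $|M'|-q$ disjoint augmenting paths for~$M_0$.
Each has two original vertices as its ends, and all its inner vertices in one network.
The inner vertices alternate between the signs $-$ and $+$, and their number is even.
Hence one end lies in $U_I$ and the other in $I$, so the ends are adjacent in~$G$.
The pairs of ends form a matching of $G$ with at least $|M'|-q$ edges.
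\end{proof}

\begin{theorem}\label{thm:cont}
\Match{} has a randomized linear-time kernel of size $O(k\log^4k)$, where $k=\cont(G)$.
A maximum matching can be computed in expected time $O(n+m)+k^{1+o(1)}$.
\end{theorem}

\begin{proof}
Compute $\sigma$ by Lemma~\ref{lem:order}, and find all intervals by bucket sorting the adjacency lists.
If $\cont(G,\sigma)\log^2n\le m$, apply Reduction Rule~\ref{rule:network}.
Otherwise keep~$G$.
In both cases the time is $O(n+m)$ and the result has size $O(\cont(G,\sigma)\log^2n)$.
As $n\le k$, its expected size is $O(k\log^4k)$, and Markov's inequality gives the kernel.
The size is always $O(n^2)$, so (F5) spends $n^{o(1)}\le k^{o(1)}$ expected time per vertex and edge of the result.
Lemma~\ref{lem:network} translates the matching back.
\end{proof}

Consider a graph class in which, for some $d\ge1$, every nonempty vertex set $Y$ has $O(|Y|^d)$ distinct traces $N(v)\cap Y$.
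Its graphs have orderings in which each neighborhood consists of $O(n^{1-1/d}\log^2n)$ intervals~\cite{Wel88}.
Every class of bounded VC-dimension has such a~$d$, and classes of bounded twin-width have $d=1$~\cite{BKRTW22}.

\begin{corollary}
In such a class, a maximum matching can be computed in expected time $O(n+m)+n^{2-1/d+o(1)}$.
This is linear whenever $m\ge n^{2-1/d+\varepsilon}$ for a constant $\varepsilon>0$.
\end{corollary}

\subsection{Parameter distance to chain graphs}\label{sec:chain}

A bipartite graph is a \emph{chain graph} if the neighborhoods on each side are linearly ordered by inclusion.
Let $G$ be any graph, and let $X$ be a set of $k$ vertices such that $G-X$ is a chain graph with sides $A$ and~$B$.
We use $X$, $A$, and $B$ only in the analysis.

Compute a maximal matching greedily.
Let $C$ be its vertex set, let $p=|C|$, and let $I=V(G)\setminus C$.
The set $I$ is independent.
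We apply the usual rule for vertex covers (compare~\cite{GMN17}), with the edges to keep chosen by one common random order.

\begin{rrule}\label{rule:cover}
Order $I$ uniformly at random.
For every $v\in C$, delete its edges to $I$ except those to its first $p$ neighbors in~$I$.
Then delete isolated vertices.
\end{rrule}

\begin{lemma}\label{lem:cover}
Reduction Rule~\ref{rule:cover} takes $O(n+m)$ expected time and preserves the matching number.
The resulting graph $G'$ has $O(p^2)$ edges, and the expected value of $\cont(G')$ is $O(kp+(p\log n)^{3/2})$.
\end{lemma}

\begin{proof}
The time and the number of edges are immediate.
A matching covers at most $p$ vertices of $I$, since their partners lie in~$C$.
If it uses a deleted edge at $v\in C$, then it covers at most $p-1$ of the $p$ retained neighbors of $v$ in $I$, and we rematch $v$ to an uncovered one.
Repeating this shows $\nu(G')=\nu(G)$.

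Enumerate each of $A$ and $B$ by decreasing neighborhood in $G-X$, so that every neighborhood in $G-X$ is a prefix of the other side.
Let $n'$ be the number of non-isolated vertices of $G'-X$.
Every neighbor in $B$ of the $j$th vertex of $A\cap I$ is adjacent to the first $j$ vertices of $A\cap I$.
So this vertex keeps an edge to $B$ only if it is among the first $p$ of these $j$ vertices in the random order.
This event has probability at most $p/j$.
These events are independent for different $j$, because the successive relative ranks of a random permutation are independent.
The same holds for $B\cap I$.
It follows that the expectation of $(n')^2$ is $O(p^2\log^2n)$, and hence that of $(n')^{3/2}$ is $O((p\log n)^{3/2})$.

Give each of the $n'$ vertices two coordinates.
The first is its position in $A$ or~$B$.
For a vertex of $I$, the second is its position in the random order.
For a vertex of $C$, it is the largest such position of a retained neighbor in $I$, or zero if there is none.
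An edge between $v\in C$ and $u\in I$ is retained exactly if the second coordinate of $u$ is at most that of~$v$.
Thus each neighborhood in $G'-X$ meets each of the four sets $A\cap C$, $A\cap I$, $B\cap C$, $B\cap I$ in a \emph{quadrant}, that is, a set defined by at most one inequality per coordinate.

Cut each of the four sets, by the first coordinate, into $O(\sqrt{n'})$ strips of $O(\sqrt{n'})$ vertices.
List the strips one after another, each sorted by the second coordinate.
A quadrant meets all strips but one in at most one interval, and the remaining strip in $O(\sqrt{n'})$ vertices.
This gives $O((n')^{3/2})$ intervals in total.
Put all other vertices of $G'$ at the end.
Every vertex of $G'$ has degree at most $2p$, so at most $2kp$ edges meet~$X$, and each adds at most two intervals.
\end{proof}

\begin{theorem}\label{thm:chain}
Let $\varepsilon>0$ be a constant, and let $k$ be the vertex deletion distance of a general graph to chain graphs.
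A maximum matching can be computed in expected time $O(n+m+k^{2+\varepsilon})$.
Hence \Match{} has a randomized linear-time kernel of size $O(k^{2+\varepsilon}+1)$.
\end{theorem}

\begin{proof}
Apply Reduction Rule~\ref{rule:cover} and then Theorem~\ref{thm:cont}.
We always have $\cont(G')=O(p^2)$.
If $p\le n^{1/4}$, the expected time is therefore $O(n+m)$.
Otherwise $\log n=O(\log p)$.
Choose a constant $0<\delta\le1/2$ with $2/(1-\delta)\le2+\varepsilon$.
By Lemma~\ref{lem:cover}, the expected time is
\[
O\bigl(n+m+kp^{1+\delta}+p^{3/2+\delta}\bigr)=O\bigl(n+m+p^2+k^{2+\varepsilon}\bigr).
\]
Here we used that $kp^{1+\delta}\le p^2$ if $k\le p^{1-\delta}$, and $kp^{1+\delta}\le k^{2/(1-\delta)}$ otherwise.

It remains to bound $p^2$.
If $p\le4k$, then $p^2=O(k^2)$.
Otherwise at least $p/2-k>p/4$ edges of the greedy matching lie in $G-X$.
Any two disjoint edges of a chain graph are joined by a third edge, so $m\ge(p/4)^2/2$ and $p^2=O(m)$.
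The kernel follows from Observation~\ref{obs:kernel}.
\end{proof}

\section{Conclusion}

Linear-time data reduction for \Match{} does not require a small deletion set to a trivial class.
Small treewidth or small total contiguity is enough, and the structure need not be supplied with the input.

A polynomial linear-time kernel for treewidth, or even for treedepth, would say something about all graphs.
A disjoint union of graphs with at most $p$ vertices each has treedepth at most~$p$.
With such a kernel, one could therefore decide whether all graphs in an arbitrary list have perfect matchings in time linear in their total size plus~$p^{O(1)}$.
We do not know how to do this.

Several questions remain.
Can the additive term in Theorem~\ref{thm:tw} be lowered to $2^{O(k)}$?
Is there a linear-time kernel of polynomial size for the feedback vertex number, where the argument above does not apply?
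Finally, does Theorem~\ref{thm:tw} extend to weighted matching?
There the number of profiles is no longer bounded in terms of the number of labels.

\end{document}
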